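# Exact heat baths in universes with a constant horizon temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kodama–Hayward temperature $T_H$ of a Friedmann–Robertson–Walker (FRW) universe can remain constant while the horizon moves. Komatsu found this behavior in a flat $\Lambda(t)$ model and likened it to contact with a heat bath [Phys. Rev. D **108**, 083515 (2023)]. We determine when such a bath exists for comoving detectors of a massless conformal scalar field, allowing any spatial curvature and any homogeneous and isotropic Hadamard state. All universes with constant $T_H>0$ are obtained in closed form, and so are all universes that admit an exactly Planckian response. In a nonstatic universe with constant $T_H$, any stationary response is shown to be Planckian at precisely $T_H$. Apart from de Sitter universes, this occurs only for the flat universe $a^2\propto1+e^{4\pi T_Ht}$ and its time reverse. We construct the corresponding pure state, in which detectors register $T_H$ at all times while $H/2\pi$ rises from zero to $T_H$. On the entropy-increasing branch examined by Komatsu, no exact bath exists. There a bath can be realized with an error of order $a^{-6}$, compared with $a^{-2}$ for the vacuum, and the exponent 6 is optimal.

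## I. Introduction

The Gibbons–Hawking temperature $T_{\rm GH}=H/2\pi$ of a de Sitter universe has two meanings [1]. It measures the surface gravity of the horizon, and it is the temperature registered by a comoving particle detector. When the Hubble parameter $H$ varies, the first meaning leads to the Kodama–Hayward temperature $T_H$ [2,3]. Both $T_H$ and $H/2\pi$ remain in use for dynamic horizons. A recent field-theoretic derivation of the Clausius relation accommodates either of them [4].

Komatsu examined $T_H$ in a flat $\Lambda(t)$ model with a driving term $\Psi_\alpha H_0^2(H/H_0)^\alpha$, where $0\le\Psi_\alpha\le1$ [5]. He found that $T_H$ is constant for $\alpha=1$ and equation of state parameter $w=1/3$, so that

$$\dot H=-2H^2+2\Psi_\alpha H_0H. \tag{1}$$

He interpreted this evolution as a relaxation process resembling that of a system in a heat bath, and later used it to study thermodynamic relations [6]. The bath in Ref. [5] is an analogy, and no quantum state is associated with it.

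Detectors in FRW universes have mostly been studied in the conformal vacuum. Obadia showed that this state appears exactly thermal to comoving observers in a flat universe when $H^2+2\dot H=(2\pi T)^2$, which allows a few universes other than de Sitter [7]. In other asymptotically de Sitter models, the vacuum response has been computed and compared with the proposed horizon temperatures [8,9]. Approximate equilibrium states, whose temperature is redshifted by the expansion, are also known [10]. To our knowledge, it has not been determined whether a detector can register $T_H$ exactly when the horizon moves.

We answer this question here. We first extend the constant $T_H$ model to arbitrary curvature. We then extend Obadia's classification from the flat vacuum to all curvatures and all homogeneous and isotropic states. Combining the two classifications shows exactly when the heat bath of Ref. [5] exists.

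Section II introduces the thermodynamic quantities and defines a heat bath. Section III gives all universes with constant $T_H$, and Sec. IV gives all universes with a heat bath. In Sec. V, the two results are combined and applied to Eq. (1). Section VI contains the conclusions.

Throughout, $\hbar=c=k_B=1$, and the spatial sections are $\mathbb R^3$, $S^3$, or $H^3$, with $k=0$, $1$, or $-1$. No gravitational field equation is assumed. The backreaction of the quantum field is neglected.

## II. Horizon thermodynamics and heat baths

This section reviews the quantities defined on the horizon and the correlation function measured by a detector.

### A. Entropy and temperature on the horizon

The apparent horizon radius and the Bekenstein–Hawking entropy are

$$r_A=\left(H^2+\frac{k}{a^2}\right)^{-1/2},\qquad S_{\rm BH}=\frac{\pi r_A^2}{G}. \tag{2}$$

The Kodama–Hayward temperature is [2,3]

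$$T_H=\frac{\kappa}{2\pi},\qquad \kappa=\frac{r_A}{2}\left(\dot H+2H^2+\frac{k}{a^2}\right). \tag{3}$$

For $k=0$ and $H>0$, this is the definition used in Ref. [5].

### B. Quantum states and detectors

Let $\phi$ be a massless, conformally coupled scalar field, and let $\eta=\int dt/a$. The rescaled field $\chi=a\phi$ obeys $(\partial_\eta^2-\nabla^2+k)\chi=0$. This equation does not contain $a$, so its solutions extend to all real $\eta$, even if the universe occupies a finite range. Its modes have frequencies $p>0$ for $k\le0$ and $p=1,2,\dots$ for $k=1$.

By a *state* we mean a homogeneous and isotropic Hadamard state. Here the Hadamard condition means that the two-point function differs from that of the conformal vacuum by a smooth function. The state need not be pure or Gaussian.

For two events on one comoving worldline, set

$$\tau=t_1-t_2,\qquad \Delta=\eta_1-\eta_2,\qquad \sigma=\eta_1+\eta_2 .$$

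The mode expansion [11,12] gives the correlation function $W=\langle\phi(t_1)\phi(t_2)\rangle$ as

$$W=-\frac{K}{4\pi^2a_1a_2},\qquad K=V_k(\Delta)-F_-(\Delta)-F_+(\sigma), \tag{4}$$

$$F_-=2\int d\mu\;n_p\cos p\Delta,\qquad F_+=2\,{\rm Re}\int d\mu\;m_pe^{-ip\sigma}. \tag{5}$$

For $k\le0$, $V_k=\Delta^{-2}$ and $d\mu=p\,dp$. For $k=1$, $V_k=[2\sin(\Delta/2)]^{-2}$ and $\int d\mu=\sum_pp$. The prescription $\Delta\to\Delta-i0$ is understood in $V_k$. The occupation number $n_p$ and the pair amplitude $m_p$ satisfy the positivity condition

$$n_p\ge0,\qquad |m_p|^2\le n_p(n_p+1). \tag{6}$$

Conversely, $\mu$-integrable and exponentially decreasing functions satisfying Eq. (6) define a Gaussian state. It is pure when $|m_p|^2=n_p(n_p+1)$. A general state may also contain singular spectra, zero modes, and supercurvature modes. These preserve the form of Eq. (4) and are included in Appendix A.

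We call a state *stationary* on an open time interval if $W$ depends only on $\tau$ there. Following Ref. [7], we call it a *heat bath* at temperature $T>0$ if

$$W=W_T\equiv-\frac{T^2}{4\sinh^2[\pi T(\tau-i0)]}. \tag{7}$$

This is the correlation function for an observer at rest in thermal radiation in Minkowski space. Every comoving Unruh–DeWitt detector then has the same response function as in that radiation, for any gap and any switching. In particular, the long-time rate at gap $\omega$ is $\omega/[2\pi(e^{\omega/T}-1)]$ [12].

Equations (4) and (7) have the same singular part at $\tau=0$. It therefore suffices to compare them for $\tau\ne0$.

## III. Constant $T_H$ universes with arbitrary curvature

We now solve Eq. (3) for constant $\kappa>0$. Define $y=a^2$ and $X=y/r_A>0$. Equations (2) and (3) become

$$X^2=\tfrac14\dot y^2+ky,\qquad \ddot y+2k=4\kappa X. \tag{8}$$

Differentiating the first equation and using the second gives $\dot X=\kappa\dot y$. Hence $X=\kappa y+C$ for a constant $C$, or

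$$\frac1{r_A}=\kappa+\frac{C}{a^2}. \tag{9}$$

The second equation in (8) is now linear, and its solution is

$$a^2=y_*+Ae^{2\kappa t}+Be^{-2\kappa t},\qquad y_*=\frac{k-2\kappa C}{2\kappa^2}. \tag{10}$$

The first equation in (8) reduces to $y_*^2-4AB=C^2/\kappa^2$, which is equivalent to

$$16\kappa^4AB=k(k-4\kappa C). \tag{11}$$

Conversely, Eqs. (10) and (11) satisfy Eq. (8) wherever $y>0$ and $\kappa y+C>0$. They therefore describe all FRW universes with constant $T_H>0$.

The case $C=0$ is a de Sitter universe. By Eq. (9), the entropy of an expanding universe strictly increases if and only if $C>0$. For $A>0$, the entropy at late times is a convergent series in $e^{-2\kappa t}$:

$$S_{\rm BH}=\frac{\pi}{G\kappa^2}\left[1-\frac{2C}{\kappa A}e^{-2\kappa t}+\cdots\right]. \tag{12}$$

Thus $\ddot S_{\rm BH}<0$ at late times when $A>0$ and $C>0$. The maximization of entropy found in Ref. [5] holds for every curvature, with the same relaxation rate $4\pi T_H$.

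A flat expanding universe has $B=0$ and $A>0$, and it obeys Eq. (1) with

$$\kappa=\Psi_\alpha H_0,\qquad C=(1-\Psi_\alpha)H_0a_0^2 . \tag{13}$$

The flat scale factor with $C>0$ is known from vacuum-decay models [13]. A Friedmann equation of the form (9) also occurs among self-dual Chaplygin gas models [14].

## IV. Conditions required for a heat bath

In this section, $a(t)$ is an arbitrary smooth positive function. Two necessary conditions are derived in Secs. IV A and IV B. They are shown to be sufficient in Sec. IV C.

### A. Condition from the field equation

Equation (4) implies $(\partial_{\eta_1}^2-\partial_{\eta_2}^2)K=0$. For a stationary state, $K=a_1a_2h(\tau)$ with an even function $h$. Using $\partial_\eta=a\,\partial_t$, we obtain

$$(y_1-y_2)\,h_{\tau\tau}+\tfrac32(\dot y_1+\dot y_2)\,h_\tau+\tfrac12(\ddot y_1-\ddot y_2)\,h=0. \tag{14}$$

This equation is linear in $y=a^2$. Equations of this type also arise for convolution operators that commute with a differential operator [15].

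For a heat bath, put $\nu=2\pi T$. Then

$$h=\frac{\nu^2}{4\sinh^2(\nu\tau/2)}=\frac1{\tau^2}-\frac{\nu^2}{12}+\frac{\nu^4\tau^2}{240}+\cdots .$$

We expand Eq. (14) about $(t_1+t_2)/2$. The terms of order $\tau^{-3}$ and $\tau^{-1}$ cancel. The term of order $\tau$ gives

$$\frac{d^5y}{dt^5}-5\nu^2\frac{d^3y}{dt^3}+4\nu^4\frac{dy}{dt}=0. \tag{15}$$

The characteristic roots are $0$, $\pm\nu$, and $\pm2\nu$. Hence

$$a^2=\frac{P(u)}{\nu^2u^2},\qquad u=e^{\nu t}, \tag{16}$$

where $P$ is a real polynomial of degree at most four. With a prime denoting $d/d\eta$, we have $u'=\nu au$. Equations (16) and (7) then read

$$u'^2=P(u),\qquad K=\frac{u_1'u_2'}{(u_1-u_2)^2}. \tag{17}$$

The solution $u(\eta)$ is an elliptic function or a degenerate case of one, so it extends meromorphically to the complex plane [16]. For real $\eta$, we regard $u$ as a point on the circle $\mathbb R\cup\{\infty\}$. We count $\infty$ as a root of $P$ of multiplicity $4-\deg P$. A real Möbius transformation of $u$ leaves $K$ and $\int du/\sqrt P$ unchanged, and it preserves the multiplicities of the roots.

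### B. Condition from positivity

Equation (16) does not ensure that the state is positive. The following consequence of Eq. (6) is proved in Appendix A.

**Continuation property.** *If $K-\Delta^{-2}$ is analytic near one point with $\eta_1=\eta_2$, then $F_-$ and $F_+$ are analytic in a strip around the whole real axis.*

The kernel in Eq. (17) satisfies this hypothesis. By the identity theorem, it equals $V_k-F_--F_+$ for all real $\eta_1$ and $\eta_2$. Its real singularities must therefore be exactly those of $V_k$.

First, the coincidence limit is a Schwarzian derivative:

$$\lim_{\Delta\to0}\left[\frac{u_1'u_2'}{(u_1-u_2)^2}-\frac1{\Delta^2}\right]=\frac16\{u,\eta\},\qquad \{u,\eta\}=\frac{u'''}{u'}-\frac32\left(\frac{u''}{u'}\right)^2 . \tag{18}$$

If $u$ reached a simple root of $P$ at a real $\eta_*$, then $\{u,\eta\}\simeq-\frac32(\eta-\eta_*)^{-2}$, which is not allowed. A multiple root cannot be reached at finite $\eta$. Thus $u$ moves around the circle without stopping, and $K$ is singular precisely where $u_1=u_2$.

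For $k=1$, it follows that $u_1=u_2$ if and only if $\Delta\in2\pi\mathbb Z$. Hence $u$ goes around the circle exactly once in conformal time $2\pi$.

For $k\le0$, it follows that $u$ is injective. It then has limits as $\eta\to\pm\infty$, and these must be multiple roots of $P$. If the limits coincide, $u$ covers the rest of the circle, so $P\ge0$. If they differ, the two roots exhaust the degree, so $P$ is a square.

In all cases,

$$P\ge0\ \text{ on }\mathbb R,\qquad \int_{-\infty}^{\infty}\frac{du}{\sqrt{P(u)}}=\begin{cases}2\pi&(k=1),\\ \infty&(k=0,-1).\end{cases} \tag{19}$$

### C. Construction of the states

Assume now that Eqs. (16) and (19) hold. There are five possible root patterns. A real Möbius transformation and a shift of $\eta$ bring $u$ to the following forms, where $\lambda>0$.

| $k$ | Roots of $P$ | Form of $u$ | State |
|---|---|---|---|
| $0,-1$ | one fourfold real root | $\eta$ | vacuum |
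| $0,-1$ | two double real roots | $e^{\lambda\eta}$ | Eq. (20), $\epsilon=0$ |
| $0,-1$ | one double real root and a complex pair | $\sinh\lambda\eta$ | Eq. (20), $\epsilon=1$ |
| $1$ | one double complex pair | $\tan(\eta/2)$ | vacuum |
| $1$ | two distinct complex pairs | elliptic | Eq. (20), $\epsilon=1$ |

The first three forms follow by sending one real root to $\infty$ and the other, if present, to $0$. In the first and fourth rows, Eq. (17) gives $K=V_k$. For the other rows, consider

$$n_p=\frac1{e^{\beta p}-1},\qquad m_p=-\frac{\epsilon}{2\sinh(\beta p/2)}. \tag{20}$$

These functions are $\mu$-integrable, decrease exponentially, and satisfy Eq. (6). For $\epsilon=0$, the state is conformally thermal. For $\epsilon=1$, it is a pure squeezed state of the type used by Calabrese and Cardy for quantum quenches [17].

For $k\le0$, set $\beta=2\pi/\lambda$ and use

$$2\int_0^\infty\frac{p\cos p\Delta}{e^{\beta p}-1}\,dp=\frac1{\Delta^2}-\frac{\lambda^2}{4\sinh^2(\lambda\Delta/2)},\qquad \int_0^\infty\frac{p\cos p\sigma}{\sinh(\beta p/2)}\,dp=\frac{\lambda^2}{4\cosh^2(\lambda\sigma/2)} .$$

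Equation (4) becomes

$$K=\frac{\lambda^2}{4}\left[\frac1{\sinh^2(\lambda\Delta/2)}+\frac{\epsilon}{\cosh^2(\lambda\sigma/2)}\right]. \tag{21}$$

For $\epsilon=0$, this is Eq. (17) with $u=e^{\lambda\eta}$. For $u=\sinh\lambda\eta$, we have

$$u_1'u_2'=\lambda^2\left(\cosh^2\frac{\lambda\sigma}2+\sinh^2\frac{\lambda\Delta}2\right),\qquad u_1-u_2=2\cosh\frac{\lambda\sigma}2\,\sinh\frac{\lambda\Delta}2, \tag{22}$$

so Eq. (17) equals Eq. (21) with $\epsilon=1$. The fifth row is verified in Appendix B. This proves the following statement.

**Result 1.** *An FRW universe admits a heat bath at temperature $T=\nu/2\pi$ on a time interval if and only if its scale factor there has the form (16), with a polynomial $P$ of degree at most four that satisfies Eq. (19).*

For $k=0$, the first row of the table reproduces the vacuum condition of Ref. [7]. At fixed $T$, its solutions are isolated, up to time shifts and rescalings of $a$. The full flat family has two free parameters in the same counting.

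## V. Heat baths in constant $T_H$ universes

We now return to Eq. (10) and exclude the static case $A=B=0$. With $u=e^{\kappa t}$, this equation has exactly the form (16), with $\nu=\kappa$ and the even polynomial

$$P=\kappa^2\left(Au^4+y_*u^2+B\right). \tag{23}$$

Thus a constant $T_H$ automatically satisfies the condition of Sec. IV A at the temperature $T_H$. We first show that no other stationary response is possible, and then examine positivity.

### A. Temperature of a stationary state

Suppose that a state is stationary on some interval, however short. When Eq. (10) is substituted into Eq. (14), the value of $\dot y$ at the midpoint factors out, leaving

$$\sinh(\kappa\tau)\,h_{\tau\tau}+3\kappa\cosh(\kappa\tau)\,h_\tau+2\kappa^2\sinh(\kappa\tau)\,h=0. \tag{24}$$

The general solution with $h\simeq\tau^{-2}$ is

$$h=\frac{\kappa^2}{4}\left[\frac1{\sinh^2(\kappa\tau/2)}-\frac{b}{\cosh^2(\kappa\tau/2)}\right],$$

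where $b$ is a constant. Equivalently,

$$K=\frac{u_1'u_2'}{(u_1-u_2)^2}-b\,\frac{u_1'u_2'}{(u_1+u_2)^2}. \tag{25}$$

By the continuation property, the coincidence limit

$$\frac16\{u,\eta\}-\frac b4\left(\frac{u'}{u}\right)^2 \tag{26}$$

is regular for all real $\eta$. At a positive simple root of $P$, only the first term is singular, so $u$ cannot reach such a root.

Suppose that $u$ stayed in $(0,\infty)$ for all $\eta$. It would then run monotonically between two distinct multiple roots in $[0,\infty]$. Because $P$ is even, a positive multiple root and its negative would exhaust the degree. The two roots would therefore be $0$ and $\infty$, which is the excluded static case.

Hence $u$ reaches $0$ or $\infty$ at finite $\eta$. An even $P$ cannot have a simple root at either point, so the first term in Eq. (26) is regular there. The second term has a double pole unless $b=0$. We conclude that $b=0$, that is, $W=W_{T_H}$.

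### B. Existence of the bath

It remains to apply Eq. (19) to Eq. (23).

For $k=0$, Eq. (11) gives $AB=0$. Up to time reversal, $B=0$ and $A>0$, so $P=\kappa^2u^2(Au^2-C/\kappa)$. Equation (19) holds if and only if $C\le0$.

For $k=-1$, $P$ must have a multiple root, which requires $AB=0$ or $y_*^2=4AB$. In the first case, Eq. (11) gives $y_*=-1/(4\kappa^2)$, so $P$ takes negative values. In the second case $C=0$. After a time shift, $P=(u^2-1)^2/4$, which satisfies Eq. (19).

For $k=1$, Eq. (19) requires $A>0$ and $B>0$. We shift $t$ so that $A=B$ and put $s=\sqrt{1-4\kappa C}>0$. Then

$$P=\tfrac14(u^2+s)(su^2+1).$$

The integral in Eq. (19) strictly decreases with $s$ and equals $2\pi$ at $s=1$. Hence only $C=0$ is allowed.

**Result 2.** *A nonstatic FRW universe with constant $T_H>0$ admits a stationary state if and only if it is a de Sitter universe or a flat universe with $C<0$. Every such state is a heat bath at exactly $T_H$.*

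### C. Exact bath for $\Psi_\alpha>1$

By Eq. (13), the flat expanding case $C<0$ is the branch $\Psi_\alpha>1$ of Eq. (1). After rescaling $a$ and shifting $t$, it is

$$a^2=1+e^{2\kappa t},\qquad e^{-\kappa t}=-\sinh\kappa\eta,\qquad H=\frac{\kappa}{1+e^{-2\kappa t}}, \tag{27}$$

with $-\infty<t<\infty$ and $\eta<0$. This universe evolves from a Minkowski stage to a de Sitter stage.

The bath is the pure state (20) with $\epsilon=1$ and $\beta=1/T_H$. Indeed, $-1/u=\sinh\kappa\eta$, so Eqs. (21) and (22) give

$$W(t_1,t_2)=W_{T_H}(t_1-t_2)\qquad\text{for all }t_1,t_2 . \tag{28}$$

No adiabatic or late-time approximation is involved. During this evolution, $T_{\rm GH}$ takes every value between $0$ and $T_H$, while the detector registers $T_H$.

Since $\dot H>0$, this branch has decreasing horizon entropy and, in general relativity, violates the null energy condition. In the $\Lambda(t)$ interpretation, it requires a negative fluid density. However, Eq. (1) also describes radiation of positive density with a constant bulk viscosity $\zeta$. The effective pressure $\rho/3-3\zeta H$ gives $\kappa=6\pi G\zeta$.

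### D. Optimal bath for $0<\Psi_\alpha<1$

Finally, we consider the branch examined in Ref. [5]:

$$a^2=e^{2\kappa t}-1,\qquad e^{-\kappa t}=-\sin\kappa\eta,\qquad a=-\cot\kappa\eta, \tag{29}$$

where $-\pi/2<\kappa\eta<0$. Here $T_{\rm GH}/T_H-1=a^{-2}$. Result 2 excludes an exact bath, so we measure the deviation after time $t$ by

$$\mathcal E(t)=\frac1{T_H^2}\sup_{t_1,t_2\ge t}|W-W_{T_H}|=\sup_{t_1,t_2\ge t}\frac{|K-K_T|}{\kappa^2a_1a_2}. \tag{30}$$

The kernel $K_T$ that corresponds to $W_{T_H}$ follows from Eq. (17):

$$\begin{aligned}K_T&=\frac{\kappa^2}4\left[\frac1{\sin^2(\kappa\Delta/2)}-\frac1{\cos^2(\kappa\sigma/2)}\right]\\&=\frac1{\Delta^2}-\frac{\kappa^2}6+\kappa^4\left(\frac{\Delta^2}{240}-\frac{\sigma^2}{16}\right)+\kappa^6\left(\frac{\Delta^4}{6048}-\frac{\sigma^4}{96}\right)+\cdots .\end{aligned} \tag{31}$$

Let $x=|\eta(t)|$, so that $\kappa xa\to1$ at late times. In Eq. (30), $|\Delta|\le x$ and $|\sigma|\le2x$. The vacuum has $K=\Delta^{-2}$ and hence $\mathcal E\simeq1/(6a^2)$.

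A better state follows from Sec. V C. Equation (21) with $\lambda=\kappa$ and $\epsilon=1$ is obtained from Eq. (31) by $\kappa^2\to-\kappa^2$, so the terms of order $\kappa^4$ already agree. We add to $\chi$ an independent Gaussian random constant of zero mean and variance $T_H^2/3$. A constant solves the flat field equation, so the result is again a state, with $K$ lowered by $\kappa^2/3$. For this state,

$$K-K_T=\kappa^6\left(\frac{\sigma^4}{48}-\frac{\Delta^4}{3024}\right)+\cdots , \tag{32}$$

and therefore $\mathcal E=O(a^{-6})$.

No state has a higher order of accuracy. In a flat universe, positivity gives $F_-^{(4)}(0)\ge0$ (Appendix A). The function $E=K-K_T$ is smooth near the origin, $\partial_\Delta^4E$ is independent of $\sigma$, and

$$\partial_\Delta^4E\,\big|_{\Delta=0}=-F_-^{(4)}(0)-\frac{\kappa^6}{252}\le-\frac{\kappa^6}{252}. \tag{33}$$

Consider the five points with $\sigma=-3x/2$ and $\Delta=jx/4$, where $j=0,\pm1,\pm2$. All have $\eta_1,\eta_2\in[-x,-x/2]$, so $1/(a_1a_2)\ge\kappa^2x^2/4$. The fourth difference of $E$ over these points equals $(x/4)^4\partial_\Delta^4E$ at an intermediate point. Its magnitude is at most $16\max|E|$. Hence

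$$\liminf_{t\to\infty}a^6\mathcal E\ge\frac{1}{4\cdot4^4\cdot16\cdot252}>0 . \tag{34}$$

**Result 3.** *In the constant $T_H$ model with $0<\Psi_\alpha<1$, there is a state that reproduces a heat bath at $T_H$ with error $\mathcal E=O[(T_{\rm GH}/T_H-1)^3]$ at late times. No state has an error of smaller order.*

## VI. Conclusions

We classified the FRW universes with constant $T_H>0$, and those in which comoving detectors of a conformal scalar field can see an exact heat bath. In a nonstatic universe of the first class, stationarity alone forces the detector temperature to equal the Kodama–Hayward temperature.

For the model of Ref. [5], the bath exists exactly when $\Psi_\alpha\ge1$. The case $\Psi_\alpha>1$ extends the Gibbons–Hawking effect to a moving horizon without approximation. When $0<\Psi_\alpha<1$, the smallest attainable error is of third order in $T_{\rm GH}/T_H-1$.

It follows that an expanding universe cannot combine a constant $T_H>0$, an exact bath, and strictly increasing horizon entropy. Any two of these properties are compatible. Equations (27) and (29) realize two of the pairs. The third is realized by the flat universe $a\propto e^{\nu t}-1$, for which $P\propto u^2(u-1)^2$. This is the $\Lambda(t)$ model with $\alpha=1$ and $w=-1/3$. Its $T_H$ varies while the bath temperature is fixed, so detectors need not register $T_H$ in a general universe.

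These results concern correlations along comoving worldlines and do not assert global thermal equilibrium. Other fields, inhomogeneous states, and backreaction have not been treated.

## Appendix A: General states and the continuation property

The Cauchy data of the two-point function of $\chi$ form an invariant $2\times2$ matrix of distributions of positive type. By the Bochner–Schwartz theorem and its spherical versions [18], this matrix is an integral of spherical functions against a positive matrix-valued measure. The spectral variable is the eigenvalue $p^2$ of $-\nabla^2+k$. For $k=0$ it includes $p^2=0$, and for $k=-1$ it includes the supercurvature range $-1\le p^2\le0$.

The part with $p^2\le1$ is a finite measure on a compact set. It contributes integrals of

$$\cos p\eta_1\cos p\eta_2,\qquad \frac{\sin p\sigma}{p},\qquad \frac{\sin p\eta_1\sin p\eta_2}{p^2}$$

to the symmetric part of $K$. Each is an entire function of $\Delta$ plus an entire function of $\sigma$, locally uniformly in $p^2$. This part therefore contributes entire functions to $F_\pm$.

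For $p>1$, Eq. (5) holds with $n_p\,d\mu$ and $m_p\,d\mu$ replaced by measures $dN\ge0$ and $dM$. Equation (6) and the Cauchy–Schwarz inequality give

$$|M|(J)\le\sqrt{N(J)\,[N(J)+\mu(J)]} \tag{A1}$$

for every interval $J$, where $|M|$ is the total variation. Because $F_-$ is smooth, the moments $2\int p^{2j}dN$ are finite. Up to sign, they equal the even derivatives at zero of the $p>1$ part of $F_-$ [19].

Suppose that $K-\Delta^{-2}$ is analytic near a diagonal point. Holding $\sigma$ fixed shows that $F_-$ is analytic near zero. As in the classical theory of analytic characteristic functions [19], convergence of its Taylor series gives

$$\int_{p>1}\cosh(\delta p)\,dN<\infty$$

for some $\delta>0$. For $J_j=(j,j+1]$, we thus have $N(J_j)=O(e^{-\delta j})$ and $\mu(J_j)\le j+1$. Equation (A1) yields $|M|(J_j)=O(\sqrt j\,e^{-\delta j/2})$. Both $F_-$ and $F_+$ are therefore analytic in the strip of half-width $\delta/2$. This proves the continuation property.

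For $k=0$, the measure $N\ge0$ is defined for all $p>0$, and the mode $p=0$ contributes a polynomial of degree at most two. Hence every state satisfies $F_-^{(4)}(0)=2\int_{p>0}p^4dN\ge0$, as used in Eq. (33).

## Appendix B: The elliptic case for a closed universe

Let $P$ have four distinct nonreal roots and satisfy Eq. (19) with $k=1$. Then $u$ is a complex Möbius transform of $\wp(\eta-\eta_*)$, where $u(\eta_*)$ is a root of $P$ and $\wp$ is the Weierstrass function with the invariants of $P$ [16]. The discriminant is positive, so the period lattice is rectangular. By Eq. (19), its generators are $2\pi$ and $i\beta$ for some $\beta>0$.

The identity

$$\frac{\wp'(z_1)\wp'(z_2)}{[\wp(z_1)-\wp(z_2)]^2}=\wp(z_1-z_2)-\wp(z_1+z_2)$$

turns Eq. (17) into $K=\wp(\Delta)-\wp(\sigma-2\eta_*)$. Since $K$ is real, the poles of the second term are symmetric about the real axis. Thus ${\rm Im}\,2\eta_*$ is a multiple of $\beta/2$. An even multiple would give $u$ a real critical point, which is impossible because $P$ has no real root. After a real shift of $\eta$,

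$$K=\wp(\Delta)-\wp(\sigma+i\beta/2). \tag{B1}$$

For $|{\rm Im}\,z|<\beta$, the Fourier expansion of $\wp$ is [16]

$$\wp(z)=c_0+\frac1{4\sin^2(z/2)}-2\sum_{p\ge1}\frac{p\cos pz}{e^{\beta p}-1}, \tag{B2}$$

where $c_0$ is a constant. For ${\rm Im}\,z>0$, the second term equals $-\sum_ppe^{ipz}$. It follows that

$$\wp(\sigma+i\beta/2)=c_0-\sum_{p\ge1}\frac{p\cos p\sigma}{\sinh(\beta p/2)}. \tag{B3}$$

The constant cancels in Eq. (B1). What remains is Eq. (4) for the state (20) with $\epsilon=1$.
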